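\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ll}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hereditary Menshov--Marcinkiewicz Theorem\\ with Optimal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every orthonormal system $\varphi_1,\varphi_2,\cdots$ bounded in $\Ll^2(\log\Ll)^\gamma$ for some $\gamma>1$ contains, for each $\eps>0$, a subsystem with $n_k\le k^{1+\eps}$ for which
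$$\sum_k a_k^2<\infty\quad\Longrightarrow\quad\sum_k a_k\,\varphi_{n_k}\ \text{ converges a.e.},$$
and does so in every order of summation. This is the growth conjectured by \textsc{Kashin} in 1985. We show also that it is optimal: in a suitable rearrangement of the \textsc{Walsh} system, every convergence subsystem has $\liminf\log n_k/\log k>1$. For arbitrary orthonormal systems we obtain the conjectured growth when the coefficients have a decreasing square-summable majorant; without any restriction, the conjecture remains open.
\end{abstract}

\section{Introduction}

Let $\varphi_1,\varphi_2,\cdots$ be a real orthonormal system (ONS) on a probability space $(\Omega,\mathcal F,\P)$. By the \textsc{Menshov--Rademacher} theorem, the series $\sum_n a_n\varphi_n$ converges a.e.\ if $\sum_n a_n^2\log^2n<\infty$, and this weight cannot be lowered in general (see \cite{KS}).

In 1936, \textsc{Menshov} \cite{Men} and \textsc{Marcinkiewicz} \cite{Mar} found that the weight disappears along a subsequence: there are $n_1<n_2<\cdots$ with
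\begin{equation}\label{1.1}
\sum_k a_k^2<\infty\quad\Longrightarrow\quad\sum_k a_k\,\varphi_{n_k}\ \text{ converges a.e.}
\end{equation}
Then in 1974, \textsc{Koml\'os} \cite{Kom} showed that one subsequence can serve for all orders of summation. \textsc{Aldous} \cite{Ald} gave another proof, based on exchangeability.

These theorems do not say how sparse the subsequence must be. Answering a question of \textsc{Bennett}, \textsc{Kashin} \cite{Kas} proved that there is a sequence $(R_k)$, the same for all systems, such that \eqref{1.1} can be achieved with $n_k\le R_k$. He asked for the slowest possible growth of $(R_k)$, and conjectured that
\begin{equation}\label{1.2}
R_k=k^{1+\eps}\qquad\text{will do, for every }\eps>0.
\end{equation}
\textsc{Karagulyan} \cite{Kar} proved that exponential growth $\lambda^k$ suffices, for any $\lambda>1$. In the other direction, \textsc{Bareladze} \cite{Bar}, who also recounts this history, proved that $R_k=o(k\log k)$ does not suffice.

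\subsection{Preview}

Theorem \ref{main} has a \emph{sufficiency part} (i), proved in section \ref{sec5}, and a \emph{necessity part} (ii), proved in section \ref{sec6}. Together they solve \textsc{Kashin}'s problem for systems bounded in $\Ll^2(\log\Ll)^\gamma$, $\gamma>1$; thus for uniformly bounded systems, and for systems bounded in some $\Ll^p$ with $p>2$. The answer is an exact condition on $(R_k)$ (Corollary \ref{cor}). Part (ii) also raises the general lower bound from $k\log k$ to the conjectured order.

Part (i) rests on a selection lemma, established in section \ref{sec3}. We illustrate its use first on the simpler Proposition \ref{mono}, which holds for every ONS (section \ref{sec4}). Two deterministic inequalities are left to an Appendix.

\subsection{Additional Aspects}

A related argument is the proof, by \textsc{Berkes--Karatzas--Schachermayer} \cite{BKS}, of a hereditary \textsc{Hsu--Robbins--Erd\H{o}s} law of large numbers. There, a subsequence is compared with a sequence that is conditionally i.i.d.\ given a random measure. The remaining terms are treated as martingale differences with uniformly integrable squares, and large summands are removed by a dyadic estimate of \textsc{Erd\H{o}s} \cite{Erd}. Our random choice of indices gives a finite analogue of that random measure; see subsection \ref{sec2.1}.

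The closest earlier results on dense subsystems concern \emph{finite} systems. The $\Lambda(p)$ theorem of \textsc{Bourgain} \cite{Bou}, and its extension by \textsc{Talagrand} \cite{Tal}, yield a maximal inequality for $N^{1-\eps}$ out of $N$ orthonormal functions bounded in $\Ll^\infty$, respectively in $\Ll^p$ with $p>2$. \textsc{Kashin--Limonova} \cite{KL} and \textsc{Limonova} \cite{Lim} treat denser subsystems of such systems, with constants that grow with $N$. These results do not control the interaction between different blocks of an infinite system, and they require a moment of order above two.

Our selection lemma is a fingerprint-and-container argument, in the tradition of \textsc{Kleitman--Winston} \cite{KW}. A greedy approximation followed by a union bound was used by \textsc{Burstein--Iosevich--Krause} \cite{BIK} to reprove \textsc{Bourgain}'s theorem. In part (ii) we find a badly ordered affine cube by means of \textsc{Szemer\'edi}'s cube lemma. This follows \textsc{Lewko}'s solution \cite{Lew} of \textsc{Kolmogorov}'s rearrangement problem; the added difficulty is that the cube must lie in an arbitrary set of polynomially small density.

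\section{A Hereditary \textsc{Menshov--Marcinkiewicz} Theorem}

\begin{definition}
A subsystem $(\varphi_{n_k})$, $n_1<n_2<\cdots$, is a \emph{convergence system} if \eqref{1.1} holds. It is a \emph{hereditary convergence system} if \eqref{1.1} holds for each of its subsequences, taken in any order. The exceptional null set may depend on the coefficients and on the order.
\end{definition}

We write $\cB_\nu:=\{n:2^\nu\le n<2^{\nu+1}\}$ for the dyadic blocks of integers. For a given $\gamma>1$, we put
\begin{equation}\label{2.1}
V_n:=\E\Big[\varphi_n^2\,\log^\gamma\big(e+\min(|\varphi_n|,n)\big)\Big],\qquad\text{so that}\quad 1\le V_n\le\log^\gamma(e+n).
\end{equation}

\begin{theorem}\label{main}
{\bf (i)} Let $(\varphi_n)$ be any ONS, and let $\eps>0$, $\gamma>1$. There is a set $\{n_1<n_2<\cdots\}$ with $n_k\le k^{1+\eps}$ for all $k$, such that
\begin{equation}\label{2.2}
\bigg\|\max_{j\le q}\Big|\sum_{i=1}^j a_i\,\varphi_{m_i}\Big|\,\bigg\|_2\le K\,\Big(\sum_{i=1}^q a_i^2\,V_{m_i}\Big)^{1/2}
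\end{equation}
holds for all distinct elements $m_1,\dots,m_q$ of this set, listed in any order, and all real $a_1,\dots,a_q$. The constant $K$ depends only on $\eps$ and $\gamma$.

\smallskip\noindent
{\bf (ii)} Permute the \textsc{Walsh} functions $W_1,W_2,\cdots$ uniformly at random within each block $\cB_\nu$, independently for different blocks. With probability one, every convergence subsystem of the resulting ONS satisfies
$$\liminf_{k\to\infty}\ \frac{\log n_k}{\log k}>1.$$
\end{theorem}

Applied to the tails of a series, \eqref{2.2} shows that $\sum_k a_k\varphi_{n_k}$ converges a.e.\ in every order when $\sum_k a_k^2V_{n_k}<\infty$. This leads to the following characterization.

\begin{corollary}\label{cor}
For a sequence $R_k\ge k$, the following are equivalent.

\noindent{\bf (a)} $\liminf_k\,(\log R_k/\log k)>1$.

\noindent{\bf (b)} Every ONS with $\sup_n\E[\varphi_n^2\log^\gamma(e+|\varphi_n|)]<\infty$ for some $\gamma>1$ contains a hereditary convergence system with $n_k\le R_k$ for all $k$.

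\noindent{\bf (c)} Every ONS with values $\pm1$ contains a convergence system with $n_k\le R_k$ for all $k$.
\end{corollary}

Indeed, under (a) there is an $\eps>0$ with $R_k\ge k^{1+\eps}$ for large $k$. Part (i) then gives (b), once a finite initial segment is added to the subsystem. Clearly (b) implies (c), and part (ii) shows that (c) implies (a).

For monotone coefficients, no integrability beyond $\Ll^2$ is needed.

\begin{proposition}\label{mono}
The set in Theorem \ref{main}\,(i) can be chosen so that, in addition,
\begin{equation}\label{2.3}
\bigg\|\max_{j\le q}\Big|\sum_{i=1}^j a_i\,\varphi_{m_i}\Big|\,\bigg\|_2\le K\,\Big(\sum_{i=1}^q b_i^2\Big)^{1/2}
\end{equation}
holds whenever $m_1<\dots<m_q$ belong to it, $b_1\ge\dots\ge b_q$, and $|a_i|\le b_i$. In particular, $\sum_k a_k\varphi_{n_k}$ converges a.e.\ if $(|a_k|)$ has a non-increasing square-summable majorant.
\end{proposition}

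\begin{remark}
By \eqref{2.1}, \emph{every} ONS has a subsystem with $n_k\le k^{1+\eps}$ on which the condition $\sum_k a_k^2\log^\gamma k<\infty$, for a prescribed $\gamma>1$, ensures a.e.\ convergence in every order.
\end{remark}

\subsection{Exchangeable Samples}\label{sec2.1}

Draw indices independently and uniformly from $\cB_\nu$. On the product of $\Omega$ with the space of draws, the sampled functions are exchangeable. Given $\omega$, they are i.i.d.\ with the empirical law
$$\boldsymbol\mu_\nu(\omega)=2^{-\nu}\sum_{n\in\cB_\nu}\delta_{\varphi_n(\omega)}.$$
This law takes the place of the limit random measure of \cite{Ald}, \cite{BKS}. Its mean has $\Ll^2$-norm $2^{-\nu/2}$, so the sampled functions are almost martingale differences.

In our problem, however, the coefficients and the order are chosen \emph{after} the draws. Lemma \ref{select} shows that the martingale property survives this, against a prescribed family of test functions, for terms that carry a fixed fraction of $\sum a_i^2$. That is enough, since the other terms can be absorbed into the constant $K$.

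\subsection{What Remains Open}

We do not prove \eqref{1.2} for an arbitrary ONS together with arbitrary square-summable coefficients. Nor do we know whether $\gamma>1$ can be relaxed in Corollary \ref{cor}. The necessity of condition (a) holds, of course, for the class of all systems.

\section{From Exchangeable Samples to Martingale Differences}\label{sec3}

Fix $\delta:=\eps/(2+2\eps)$ and a large integer $\nu_0$. For each $\nu\ge\nu_0$, make $d_\nu:=\lfloor2^{(1-\delta)\nu}\rfloor$ uniform draws from $\cB_\nu$, all draws being independent. Let $\cS$ be the set of indices drawn. Probabilities in this section refer to the draws.

\smallskip\noindent$\bullet$
The expected number of coinciding pairs of draws in $\cB_\nu$ is at most $d_\nu^2\,2^{-\nu-1}$. So $|\cS\cap\cB_\nu|<d_\nu/2$ has probability at most $2^{-\delta\nu}$. For large $\nu_0$, with probability at least $3/4$ we have
\begin{equation}\label{3.1}
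|\cS\cap\cB_\nu|\ge d_\nu/2\,,\qquad\forall\ \nu\ge\nu_0.
\end{equation}
Since $(1-\delta)(1+\eps)>1$, this gives $|\cS\cap[1,k^{1+\eps}]|\ge k$ for all $k\ge k_0=k_0(\eps,\nu_0)$. Thus the set $\cS\cup\{1,\dots,k_0\}$ satisfies $n_k\le k^{1+\eps}$ for all $k$. The added indices increase the constants in \eqref{2.2}, \eqref{2.3} by at most $\sqrt{k_0}$, so \emph{it suffices to prove these inequalities on $\cS$.}

\smallskip\noindent$\bullet$
Define the \emph{cost} of $n\in\cB_\nu$ as $c(n):=\nu$, and the cost of a finite set as the sum of the costs of its elements. Any $s$ given elements of $\cB_\nu$ are all drawn with probability at most $(d_\nu2^{-\nu})^s$. Hence, for finite $R$,
\begin{equation}\label{3.2}
\text{Prob}\,(R\subseteq\cS)\le2^{-\delta c(R)}.
\end{equation}

Suppose each $n\ge2$ comes with a set of at most $n^8$ \emph{labels}. A \emph{letter} is an index $n$ together with one of its labels. A \emph{word} $w$ is a finite sequence of letters with distinct indices. We write $c(w)$ for the cost of its set of indices, and $w^j$ for the word formed by its first $j$ letters.

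\begin{definition}
Let $\cV$ be a set of words, closed under deletion of letters. An \emph{exposure} on $\cV$, with constant $D$, is a family of numbers $\beta_n(w)\ge0$, for $n\ge2$ and $w\in\cV$, such that
\begin{equation}\label{3.3}
\beta_n(w^j)\le\beta_n(w)\quad\text{for all }j,\qquad\qquad\sum_{n\in\cB_\nu}\beta_n(w)^2\le D\,\nu^D\quad\text{for all }\nu\ge1.
\end{equation}
\end{definition}

In the applications, $\beta_n(w)$ is the largest correlation of the $n$-th function with certain test functions built from $w$.

\begin{lemma}[\textsc{Selection}]\label{select}
Fix an exposure on $\cV$, and put $\kappa:=(2+76/\delta)^{-1}$. If $\nu_0$ is large enough in terms of $\delta$ and $D$, the following holds with probability at least $3/4$.

Let $v\in\cV$ have all its indices in $\cS$. Give each of its letters a weight $\mu(n)\ge0$, so that $\mu(n)/c(n)$ is non-increasing along $v$. Then some letters can be deleted from $v$, so that the remaining word $w$, with indices $m_1,\dots,m_q$, satisfies
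\begin{equation}\label{3.4}
\sum_{n\text{ in }w}\mu(n)\ \ge\ \kappa\sum_{n\text{ in }v}\mu(n)\,,\qquad\qquad\sum_{j=1}^q\beta_{m_j}(w^{j-1})^2\le1.
\end{equation}
\end{lemma}

\noindent{\it Proof:} Put $\theta_\nu:=2^{-\delta\nu/4}$. We take $\nu_0$ so large that $2eD\nu^D\theta_\nu\le1$ for $\nu\ge\nu_0$, and
\begin{equation}\label{3.5}
\sum_{\nu\ge\nu_0}(1+\nu)\,\theta_\nu\le1\,,\qquad\prod_{\nu\ge\nu_0}(1-\theta_\nu)^{-1}\le\frac76\,.
\end{equation}

\noindent$\bullet$ {\it The good event.} For $w\in\cV$, $\nu\ge\nu_0$ and $s\ge1$, let
$$\mathcal C_\nu(w,s):=\big\{n\in\cB_\nu:\ \beta_n(w)^2>\theta_\nu/(2s)\big\}.$$
By \eqref{3.3}, this set has at most $2sD\nu^D/\theta_\nu\le s/(e\theta_\nu^2)$ elements. It therefore has at most $\theta_\nu^{-2s}$ subsets of size $s$.

Say that $w$ \emph{captures} a finite set $R\subset[2^{\nu_0},\infty)$, if $R\cap\cB_\nu\subseteq\mathcal C_\nu(w,s_\nu)$ whenever $s_\nu:=|R\cap\cB_\nu|$ is positive. For given $w$ and $(s_\nu)$, at most $2^{\delta c(R)/2}$ sets are captured, where $c(R)=\sum_\nu\nu s_\nu$. By \eqref{3.2}, the probability that one of them lies in $\cS$ is at most $2^{-\delta c(R)/2}$. If $c(R)>76\,c(w)/\delta$, this is at most $2^{-19c(w)}\prod_\nu\theta_\nu^{s_\nu}$.

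There are at most $2^{17\nu}$ letters of cost $\nu$. So $2^{-19c}$ sums to at most $1/3$ over all letters, and to at most $3/2$ over all words. We sum over $w$ and over all non-zero sequences $(s_\nu)$, using \eqref{3.5}. Outside an event of probability $\frac32\cdot\frac16=\frac14$, we obtain
\begin{equation}\label{3.6}
c(R)\le(76/\delta)\,c(w)\qquad\text{whenever }w\in\cV\text{ captures }R\subseteq\cS.
\end{equation}
From now on we assume \eqref{3.6}.

\smallskip\noindent$\bullet$ {\it The deletion rule.} Read $v$ from left to right. Suppose the current letter has index $n\in\cB_\nu$, and is the $\rho$-th letter of $v$ with index in this block. Let $w'$ be the word kept so far. Keep the letter if $\beta_n(w')^2\le\theta_\nu/\rho$, and delete it otherwise. Since $\sum_{\rho\le2^\nu}1/\rho\le1+\nu$, the second inequality of \eqref{3.4} follows from \eqref{3.5}.

\smallskip\noindent$\bullet$ {\it The kept fraction.} Stop after reading $i$ letters, and let $w'$ be the word kept by then. Suppose $k_\nu$ letters have been kept and $s_\nu$ deleted in $\cB_\nu$. Let $R$ consist of the deleted indices in those blocks where $s_\nu>k_\nu$. Each such index had $\rho\le2s_\nu$, and was tested against an initial part of $w'$. By the monotonicity in \eqref{3.3}, the word $w'$ captures $R$, so \eqref{3.6} applies. The other deleted letters cost at most $c(w')$ in total. Consequently,
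$$c(w')\ge\kappa\,c(v^i)\qquad\text{for every }i.$$
Summation by parts, against the non-increasing non-negative sequence $\mu(n)/c(n)$, gives the first inequality of \eqref{3.4}. \qed

\medskip
We shall apply the lemma to two exposures, whose constants depend only on $\gamma$. With probability at least $1/4$, its conclusion holds for both and \eqref{3.1} holds too. \emph{We fix such a set $\cS$.} From here on, $\E$ and $\P$ refer to $\Omega$, and $C$ denotes constants that depend only on $\gamma$.

\section{The Proof of Proposition \ref{mono}}\label{sec4}

We use repeatedly the following fact: an initial segment of $\{1,\dots,Q\}$ is a disjoint union of dyadic intervals with distinct lengths, and at most $\log_2(2Q)$ lengths are available. By \textsc{Cauchy--Schwarz}, this gives the \textsc{Menshov--Rademacher} inequality for orthogonal $\xi_1,\dots,\xi_Q$:
\begin{equation}\label{4.1}
\E\max_{j\le Q}\Big(\sum_{i\le j}\xi_i\Big)^2\le\log_2^2(2Q)\,\sum_{i\le Q}\E\,\xi_i^2.
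\end{equation}

\noindent$\bullet$ {\it The exposure.} The labels of $n$ are the numbers $a\in n^{-2}\Z\cap[-1,1]$. Let $\cV$ consist of the words $w=(m_j,a_j)_{j\le q}$ with increasing indices and $\sum_j a_j^2\le1$. Put $Y_0:=0$ and
$$Y_j:=\sum_{i\le j}a_i\varphi_{m_i},\qquad g_j^\pm:=\max_{0\le i\le j}(\pm Y_i),\qquad\beta_n(w):=\max_{\pm,\ j\le\min(q,n)}\big|\E(\varphi_n\,g_j^\pm)\big|.$$
The monotonicity in \eqref{3.3} is clear. For $n\in\cB_\nu$, only steps $j\le Q:=\min(q,2^{\nu+1})$ occur. For a dyadic interval $A=(j,j']\subseteq(0,Q]$, set $\Delta_A^\pm:=g_{j'}^\pm-g_j^\pm$. Then $0\le\Delta_A^\pm\le\max_{i\in A}|Y_i-Y_j|$, so \eqref{4.1} gives
$$\|\Delta_A^\pm\|_2^2\le(\nu+2)^2\sum_{i\in A}a_i^2.$$
Each $g_j^\pm$ is a sum of at most $\nu+2$ such increments. By \textsc{Cauchy--Schwarz} and \textsc{Bessel}'s inequality,
$$\sum_{n\in\cB_\nu}\beta_n(w)^2\le(\nu+2)\sum_{\pm,\,A}\|\Delta_A^\pm\|_2^2\le2(\nu+2)^4.$$
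Thus $\beta$ is an exposure.

\smallskip\noindent$\bullet$ {\it The kept terms.} Suppose $w\in\cV$ satisfies the second inequality of \eqref{3.4}. Since $j\le m_j$, Lemma \ref{doob} yields
$$\E\,(g_q^\pm)^2\le4\,\E\,Y_q^2+4\sum_j|a_j|\,\beta_{m_j}(w^{j-1})\le8.$$
Hence $\|\max_j|Y_j|\,\|_2\le4$.

\smallskip\noindent$\bullet$ {\it The deleted terms.} Let $K_N<\infty$ be the best constant in \eqref{2.3} for indices in $\cS\cap[1,N]$. Take such indices, and coefficients with $\sum b_i^2=1$. Round each $a_i$ toward zero, to a multiple of $m_i^{-2}$. This changes the left side of \eqref{2.3} by at most $\sum_{n\ge2}n^{-2}<1$.

Apply Lemma \ref{select} with the weights $\mu(m_i)=b_i^2$. The deleted terms form an expression of the same type, whose majorant has square sum at most $1-\kappa$. Therefore
$$K_N\le1+4+\sqrt{1-\kappa}\;K_N,$$
and this bounds $K_N$ independently of $N$. The a.e.\ convergence follows by applying \eqref{2.3} to tails. \qed

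\section{The Proof of Theorem \ref{main}\,(i)}\label{sec5}

Put $\psi_n:=\varphi_n/\sqrt{V_n}$. These functions are orthogonal, have $\|\psi_n\|_2\le1$, and satisfy
\begin{equation}\label{5.1}
\E\big[\psi_n^2\,\Ind_{\{|\psi_n|>\lambda\}}\big]\le\log^{-\gamma}(e+\lambda)\,,\qquad0<\lambda\le n.
\end{equation}
We have to prove \eqref{2.2} on $\cS$, with $\psi$ in place of $\varphi$ and $1$ in place of $V$.

Two orders will now be in play. The terms are \emph{read} in the order required by Lemma \ref{select}. The order in which they are \emph{summed} is recorded in their labels, as positions in $[0,1)$.

\subsection{The Exposure}

The labels of $n$ are the pairs $(a,t)$ with
$$a\in n^{-2}\Z,\quad0<|a|\le1,\qquad t\in n^{-4}\Z\cap[0,1).$$
Let $\cV$ consist of the words $w=(m_j,a_j,t_j)_{j\le q}$ with $\sum_j a_j^2\le1$. For $r\ge0$, set
$$h_r:=2^{1-2^r},\qquad p_r:=2^{r+1},\qquad\tau_r:=h_r^{1/4}.$$
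Let $\cD_r$ be the partition of $[0,1)$ into half-open intervals of length $h_r$. For $I\in\cD_r$, let $G_I$ be the set of left endpoints of the $2^{2^r}$ intervals of $\cD_{r+1}$ inside $I$. On $\R^{G_I}$ we consider
$$\|x\|:=\Big(\frac1{|G_I|}\sum_{u\in G_I}|x_u|^{p_r}\Big)^{1/p_r},\qquad\Psi_r(x):=\big(\|x\|-\tau_r\big)_+^2.$$
Note that $\|x\|\le\max_u|x_u|\le\sqrt2\,\|x\|$. Replacing a maximum by such a norm is \textsc{Nemirovski}'s device; see \cite{DGVW}.

For $t\in I$, let $e_t:=(\Ind_{\{t<u\}})_{u\in G_I}$. Given $w\in\cV$ and $0\le j\le q$, define the random vector
$$X_I^j:=\sum_{i\le j:\ t_i\in I,\ a_i^2\le h_r}a_i\,\psi_{m_i}\,e_{t_i}.$$
Its coordinates are partial sums of $|G_I|$ orthogonal groups of terms. So \eqref{4.1} gives
\begin{equation}\label{5.2}
\E\,\|X_I^{j'}-X_I^j\|^2\le p_r^2\sum_{j<i\le j':\ t_i\in I,\ a_i^2\le h_r}a_i^2.
\end{equation}
The test functions are $g_{I,t}^j:=\nabla\Psi_r(X_I^j)\cdot e_t$, and we put
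$$\beta_n(w):=\max\Big\{2^{\gamma r}\,\big|\E(\psi_n\,g_{I,t}^j)\big|\ :\ h_r\ge n^{-4},\ \ I\in\cD_r,\ \ t\in I,\ \ j\le\min(q,n^5)\Big\}.$$

\begin{lemma}
This $\beta$ is an exposure, with a constant that depends only on $\gamma$.
\end{lemma}

\noindent{\it Proof:} Monotonicity is clear. For $n\in\cB_\nu$, only levels with $2^r\le4\nu+5$ and steps $j\le Q:=\min(q,2^{5\nu+5})$ occur. Fix such a level $r$. For $I\in\cD_r$, a dyadic interval $A=(j,j']\subseteq(0,Q]$, and a dyadic block $B$ of consecutive points of $G_I$, put
$$\Delta(I,A,B):=\sum_{u\in B}\big(\partial_u\Psi_r(X_I^{j'})-\partial_u\Psi_r(X_I^j)\big).$$
There are at most $C\nu^2$ possible pairs of lengths $(|A|,|B|)$. Since $\nabla\Psi_r(0)=0$, each $g_{I,t}^j$ is a sum of functions $\Delta(I,A,B)$, at most one for each pair of lengths. By \textsc{Cauchy--Schwarz} and \textsc{Bessel},
\begin{equation}\label{5.3}
\sum_n\ \max_{I,\,t,\,j\le Q}\big|\E(\psi_n\,g_{I,t}^j)\big|^2\le C\nu^2\sum_{I,A,B}\|\Delta(I,A,B)\|_2^2.
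\end{equation}
Blocks $B$ of a fixed length are disjoint. Summing over them, and using \eqref{7.2} and \eqref{5.2}, we get
$$\sum_B\|\Delta(I,A,B)\|_2^2\le4p_r^2\,\E\,\|X_I^{j'}-X_I^j\|^2\le4p_r^4\sum_{i\in A:\ t_i\in I}a_i^2.$$
The sum of this over $I$, and over the intervals $A$ of a fixed length, is at most $4p_r^4\le C\nu^4$. So \eqref{5.3} is at most $C\nu^8$. Multiplying by $4^{\gamma r}$ and summing over the relevant $r$, we obtain $\sum_{n\in\cB_\nu}\beta_n(w)^2\le C\nu^{9+2\gamma}$. \qed

\subsection{The Kept Terms}

Call $w\in\cV$ \emph{regular} if it has the following two properties.

\noindent{\bf .} The ratios $a_j^2/c(m_j)$ are non-increasing.

\noindent{\bf .} There are disjoint intervals $J_j\subseteq[0,1)$ of lengths $a_j^2$, with $t_j\in J_j$.

\noindent Both properties survive the deletion of letters.

\begin{lemma}\label{kept}
If $w$ is regular and $\sum_j\beta_{m_j}(w^{j-1})^2\le1$, then
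$$\bigg\|\sup_{0\le t<1}\Big|\sum_{j:\ t_j<t}a_j\,\psi_{m_j}\Big|\,\bigg\|_2\le C.$$
\end{lemma}

\noindent{\it Proof:} For $i\le j$ we have $a_i^2\ge a_j^2/c(m_j)\ge m_j^{-5}$, and therefore $j\le m_j^5$. Also, at most two of the $J_j$ meet a given $I\in\cD_r$ without being contained in it. It follows that
\begin{equation}\label{5.4}
\sum_{j:\ t_j\in I,\ a_j^2\le h_r}a_j^2\le3h_r\,,\qquad\#\{j:\ t_j\in I,\ a_j^2>h_r\}\le2.
\end{equation}

\noindent$\bullet$ {\it The martingale estimate.} Fix $r$. For each $j$ with $a_j^2\le h_r$, let $I(j)\in\cD_r$ be the interval containing $t_j$, and put
$$E_j:=\big\{\|X_{I(j)}^{j-1}\|+|a_j\psi_{m_j}|>\tau_r\big\}.$$
We have $h_r\ge a_j^2\ge m_j^{-4}$ and $j\le m_j^5$. So $g^{j-1}_{I(j),t_j}$ is one of the test functions in $\beta_{m_j}(w^{j-1})$. We add the terms one at a time, apply \eqref{7.1}, and take expectations:
\begin{equation}\label{5.5}
\sum_{I\in\cD_r}\E\,\Psi_r(X_I^q)\le2^{-\gamma r}\sum_j|a_j|\,\beta_{m_j}(w^{j-1})+p_r\sum_{j:\ a_j^2\le h_r}a_j^2\,\E\big[\psi_{m_j}^2\Ind_{E_j}\big].
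\end{equation}
The first term on the right is at most $2^{-\gamma r}$, by \textsc{Cauchy--Schwarz}.

For the second, take $\lambda:=h_r^{-1/8}/2\le m_j$. Where $|\psi_{m_j}|\le\lambda$, we have $|a_j\psi_{m_j}|\le\tau_r/2$. By \eqref{5.2}, \eqref{5.4} and \textsc{Chebyshev}'s inequality,
$$\P\big(\|X^{j-1}_{I(j)}\|>\tau_r/2\big)\le12\,p_r^2\,h_r^{1/2}.$$
Together with \eqref{5.1}, this gives
$$\E\big[\psi_{m_j}^2\Ind_{E_j}\big]\le\log^{-\gamma}(e+\lambda)+3\,p_r^2\,h_r^{1/4}\le C\,2^{-\gamma r}.$$
Thus \eqref{5.5} is at most $C\,2^{(1-\gamma)r}$. Now let $M_r$ be the largest absolute value of a coordinate of $X_I^q$, over all $I\in\cD_r$. Since $M_r\le\sqrt2\,\tau_r+\big(2\sum_I\Psi_r(X_I^q)\big)^{1/2}$, we obtain
\begin{equation}\label{5.6}
\|M_r\|_2\le\sqrt2\,\tau_r+C\,2^{(1-\gamma)r/2}.
\end{equation}

\noindent$\bullet$ {\it The large summands.} For $\rho\ge1$, let $M'_\rho$ be the maximum of $|a_j\psi_{m_j}|$ over those $j$ with $h_\rho<a_j^2\le h_{\rho-1}$, or zero if there are none. For such $j$, the inequality $|a_j\psi_{m_j}|>\tau_{\rho-1}$ forces $|\psi_{m_j}|>h_{\rho-1}^{-1/4}$. Moreover, $h_{\rho-1}^{-1/4}\le m_j$. So \eqref{5.1} gives
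\begin{equation}\label{5.7}
\E\,(M'_\rho)^2\le\tau_{\rho-1}^2+C\,2^{-\gamma\rho}.
\end{equation}

\noindent$\bullet$ {\it Chaining.} Fix $t\in[0,1)$. Let $I_r\in\cD_r$ be the interval containing $t$, and $u_r$ its left endpoint. Each $t_j<t$ lies in exactly one of the intervals $[u_r,u_{r+1})$, $r\ge0$.

The terms with $t_j\in[u_r,u_{r+1})$ and $a_j^2\le h_r$ add up to the coordinate $u_{r+1}$ of $X^q_{I_r}$. Any other term with $t_j\in[u_r,u_{r+1})$ has $h_\rho<a_j^2\le h_{\rho-1}$ for some $1\le\rho\le r$, and then $t_j\in I_\rho$. By \eqref{5.4}, there are at most two such terms in all for each $\rho$. Therefore
$$\Big|\sum_{j:\ t_j<t}a_j\psi_{m_j}\Big|\le\sum_{r\ge0}M_r+2\sum_{\rho\ge1}M'_\rho\,.$$
The right side does not depend on $t$. Because $\gamma>1$, its $\Ll^2$-norm is at most $C$, by \eqref{5.6} and \eqref{5.7}. \qed

\subsection{The Deleted Terms}

Let $K_N<\infty$ be the best constant in the desired inequality, for indices in $\cS\cap[1,N]$ listed in any order. Take such a list, and coefficients with square sum at most $1$. Round the coefficient of each $\psi_n$ toward zero, to a multiple of $n^{-2}$, and drop the terms that vanish. As before, this costs at most $1$.

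Lay down consecutive half-open intervals in $[0,1)$, in the order of summation, with the squared coefficients as lengths. The interval of $\psi_n$ has length at least $n^{-4}$. So it contains a multiple of $n^{-4}$, which we take as the position of this term. The partial sums are now exactly the sums over positions less than $t$, for $t\in[0,1)$.

Next, list the letters $(n,a,t)$ by non-increasing $a^2/c(n)$. This produces a regular word. Apply Lemma \ref{select} to it, with the weights $\mu=a^2$. The kept terms are covered by Lemma \ref{kept}. The coefficients of the deleted terms have square sum at most $1-\kappa$. Hence
$$K_N\le1+C+\sqrt{1-\kappa}\;K_N,$$
so $\sup_NK_N<\infty$. This proves Theorem \ref{main}\,(i). \qed

\section{The Proof of Theorem \ref{main}\,(ii)}\label{sec6}

We identify non-negative integers with their binary digit vectors. Then $W_mW_n=W_{m\oplus n}$ in the \textsc{Paley} enumeration, and $\cB_\nu$ is an affine space of dimension $\nu$ over $\mathbb F_2$. We need two known facts. Both are proved, in the form stated here, in \cite[Section 4]{Lew}.

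\smallskip\noindent
{\bf (A)} (\textsc{Ul'yanov} \cite{Uly}, \textsc{Bochkarev} \cite{Boc}.) \emph{For every $H>0$ there are $b=2^d\ge2$, an enumeration $z_1,\dots,z_b$ of $\mathbb F_2^d$, and real numbers with $\sum_i\alpha_i^2=1$, such that $\max_j|\sum_{i\le j}\alpha_iW_{z_i}|>H$ on a set of measure at least $1/12$.}

\smallskip\noindent
{\bf (B)} (\textsc{Szemer\'edi}'s cube lemma.) \emph{With $N=2^\nu$ and $b=2^d$, every subset of $\mathbb F_2^\nu$ of size at least $2N^{1-1/b}$ contains an affine subspace of dimension $d$.}

\smallskip
We realize the random permutation by means of independent variables $T_1,T_2,\cdots$, uniform on $[0,1)$. Within each block, the $W_m$ are listed in increasing order of $T_m$.

\subsection{The Plan}

\noindent{\bf Step 1:} {\it Fix an enumeration $z_1,\dots,z_b$ of $\mathbb F_2^d$. There is a $\theta>0$ such that, almost surely, the following holds for all large $\nu$. Every $F\subseteq\cB_\nu$ with $|F|\ge2^{(1-\theta)\nu}$ admits an affine injection $L:\mathbb F_2^d\to\cB_\nu$, with image in $F$, such that}
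\begin{equation}\label{6.1}
T_{L(z_1)}<T_{L(z_2)}<\dots<T_{L(z_b)}.
\end{equation}

\noindent{\bf Step 2:} {\it Step 1 produces a divergent series in every subsystem with $\liminf\log n_k/\log k=1$.}

\subsubsection{Step 1}

Put $\eta:=b^{-b}/(8b^2d)$ and $\theta:=\eta/2\le1/(4b)$. Let $N=2^\nu$ be large, and fix $F\subseteq\cB_\nu$ of size $M:=\lceil N^{1-\theta}\rceil$. We reveal the base-$b$ digits of the $T_m$ in $J:=\lfloor\nu/(2bd)\rfloor$ rounds, one digit per round.

Suppose $j<J$ digits have been revealed. They split $F$ into at most $b^j\le N^{1/(2b)}$ classes. From each class, remove disjoint affine subspaces of dimension $d$ for as long as possible. By (B), fewer than $2N^{1-1/(2b)}\le M/2$ points of $F$ remain. So we have at least $M/(2b)$ disjoint subspaces, each inside one class. We choose them, and a parametrization $L$ of each, by a fixed rule that uses only the revealed digits.

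If the next digit of $T_{L(z_i)}$ equals $i-1$ for every $i$, then \eqref{6.1} holds. Given the past, this happens with probability $b^{-b}$, independently for the different subspaces. Hence $F$ admits no such $L$ with probability at most
$$(1-b^{-b})^{JM/(2b)}\le e^{-\eta\nu M},$$
since $J\ge\nu/(4bd)$ for large $\nu$. The number of sets $F$ of size $M$ is at most $(eN/M)^M\le e^{(1+\theta\nu)M}$. The probability that any of them fails is thus at most $e^{-(\theta\nu-1)M}$. This is summable in $\nu$, and the \textsc{Borel--Cantelli} lemma completes Step 1.

\subsubsection{Step 2}

For each $\ell\ge1$, take the data of (A) with $H=4^\ell$, and let $\theta_\ell$ be the corresponding number from Step 1. Fix an outcome for which Step 1 holds for every $\ell$.

Consider a subsystem with $\liminf\log n_k/\log k=1$. For each $\theta\in(0,1)$, it has at least $2^{(1-\theta)\nu}$ members in $\cB_\nu$ for infinitely many $\nu$; otherwise $k=O(n_k^{1-\theta})$. So we can choose $\nu_1<\nu_2<\cdots$ such that, in block $\nu_\ell$, the subsystem contains functions $W_{L(z_1)},\dots,W_{L(z_b)}$ \emph{in this order}, for the data belonging to $\ell$. Give them the coefficients $2^{-\ell}\alpha_i$, and give all other functions the coefficient zero. These coefficients are square-summable.

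Write $L(z)=x\oplus L_0z$, with $L_0$ linear and injective. Then $W_{L(z)}=W_xW_{L_0z}$ and $|W_x|=1$. The family $(W_{L_0z})_z$ has the same joint law as $(W_z)_z$, because linearly independent digit vectors give independent symmetric signs. By (A), the partial sums of our series oscillate by more than $2^\ell$ within block $\nu_\ell$, on a set of measure at least $1/12$. The upper limit of these sets has measure at least $1/12$, and the series diverges there. This proves Theorem \ref{main}\,(ii). \qed

\section{Appendix: Two Deterministic Inequalities}

The first is the pathwise \textsc{Doob} inequality of \textsc{Acciaio--Beiglb\"ock--Penkner--Schachermayer--Temme} \cite{ABPST}.

\begin{lemma}\label{doob}
For real numbers $y_0=0,y_1,\dots,y_q$ and $\bar y_j:=\max_{i\le j}y_i$, we have
$$\bar y_q^{\,2}\le4y_q^2-4\sum_{j=1}^q\bar y_{j-1}\,(y_j-y_{j-1}).$$
\end{lemma}

\noindent{\it Proof:} Note that $y_j(\bar y_j-\bar y_{j-1})=\bar y_j(\bar y_j-\bar y_{j-1})\ge(\bar y_j^{\,2}-\bar y_{j-1}^{\,2})/2$. Summation by parts then bounds the sum in the statement by $\bar y_qy_q-\bar y_q^{\,2}/2$. Finally, $4\bar y_qy_q-\bar y_q^{\,2}\le4y_q^2$. \qed

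\begin{lemma}
Let $p\ge2$ be even, and let $\|\cdot\|$ be the $\Ll^p$-norm for the uniform probability on a finite set $G$. For $\tau>0$, the function $\Psi(x):=(\|x\|-\tau)_+^2$ on $\R^G$ satisfies
\begin{gather}
\Psi(x+y)\le\Psi(x)+\nabla\Psi(x)\cdot y+p\,\|y\|^2\,\Ind_{\{\|x\|+\|y\|>\tau\}}\,,\label{7.1}\\
\sum_{u\in G}|\partial_u\Psi(x)-\partial_u\Psi(y)|\le2p\,\|x-y\|.\label{7.2}
\end{gather}
\end{lemma}

\noindent{\it Proof:} The function $\Psi$ is convex and $C^1$, and vanishes on the ball $\|z\|\le\tau$. Outside this ball it is smooth, and equals $\|z\|^2-2\tau\|z\|+\tau^2$. Since the norm is convex, the Hessian of $\Psi$ is there at most that of $\|z\|^2$. Direct differentiation and \textsc{H\"older}'s inequality now give, for $\|z\|>\tau$,
$$0\le D^2\Psi(z)(y,y)\le2(p-1)\,\|z\|^{2-p}\,\frac1{|G|}\sum_u z_u^{p-2}y_u^2\le2p\,\|y\|^2.$$
A line meets the sphere $\|z\|=\tau$ in at most two points, so \textsc{Taylor}'s formula gives \eqref{7.1}. By \textsc{Cauchy--Schwarz} for the non-negative form $D^2\Psi(z)$, we have also $|D^2\Psi(z)(y,\sigma)|\le2p\,\|y\|$ for every vector $\sigma$ of signs. Integrating along a segment, and choosing $\sigma$ suitably, gives \eqref{7.2}. \qed

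\end{document}
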